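# Uniform machine scheduling with bag-constraints: an approximation scheme, but no EPTAS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makespan minimization has an EPTAS both on identical and on uniformly related machines. With bag-constraints, the jobs are partitioned into bags and no machine may process two jobs of one bag. Grage, Jansen and Klein gave an EPTAS for this variant on identical machines and asked about other machine models. On uniform machines, an approximation scheme was known only for a constant number of bags.

We give the first approximation scheme for uniform machines with arbitrary bags and speeds. For fixed $\epsilon$ it runs in time $n^{O(\log\log n)}$, up to a polynomial in the input length, and it is a PTAS for up to $n^{O(1/\log\log n)}$ bags. The algorithm cuts every bag at pseudorandom sizes into pieces that can be scheduled almost independently. We also prove that no EPTAS exists unless FPT = W[1], even for five bags. So speeds and bags each allow an EPTAS, but their combination does not.

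## 1 Introduction

In machine scheduling we are given $n$ jobs with sizes $p_j>0$ and $m$ machines. On *uniform* machines, machine $i$ has a speed $s_i>0$. Its *load* is the total size of its jobs, and it finishes at time load$/s_i$. We look for an assignment of the jobs that minimizes the latest finishing time, the *makespan*. If all speeds are equal, the machines are called *identical*. Already this case is strongly NP-hard [6].

An approximation scheme computes, for every $\epsilon>0$, a solution of value at most $(1+\epsilon)OPT$. It is a PTAS if its running time is polynomial in the input length $|I|$ for every fixed $\epsilon$. It is an EPTAS if the running time is $f(1/\epsilon)\cdot|I|^{O(1)}$ for a computable function $f$.

Hochbaum and Shmoys gave a PTAS for identical machines [8] and for uniform machines [9]. Both models also have an EPTAS [1, 10, 11]. For unrelated machines, where processing times depend arbitrarily on the machine, Lenstra, Shmoys and Tardos gave a $2$-approximation and a lower bound of $3/2$ [13].

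Bodlaender, Jansen and Woeginger [3] studied schedules in which jobs that are adjacent in a conflict graph must use different machines. We consider conflict graphs that are disjoint unions of cliques. The cliques are called *bags*.

### 1.1 Uniform machine scheduling with bag-constraints

Bags model, for example, replicas of a service that must not share a server, and the servers of one cluster often differ in speed. Formally, the jobs are partitioned into $b$ bags. A schedule is *feasible* if every machine holds at most one job of each bag. We want a feasible schedule of minimum makespan on uniform machines.

Das and Wiese [4] gave a PTAS for identical machines. They also showed that a ratio of $(\log n)^{1/4-\epsilon}$ is hard to achieve on unrelated machines. Grage, Jansen and Klein [7] improved the PTAS to an EPTAS and raised the question of other machine models. Page and Solis-Oba [14] gave a PTAS for a constant number of bags and machine types. They proved that the problem on uniform machines is strongly NP-hard for two bags. The closest result to ours is by Furmańczyk, Pikies, Sokołowska and Turowski [5], whose PTAS for block graphs with a constant number of blocks covers uniform machines with a constant number of bags. For an unbounded number of bags we know of no earlier constant ratio.

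The known techniques meet two obstacles. First, efficient schemes for uniform machines move jobs that are left over from rounding to faster machines. This fails when a bag already occupies all faster machines. Second, the EPTAS in [7] separates large from small jobs by one gap in the job sizes. On uniform machines every size may be large for some machine, so one bag can link decisions at all speeds.

We overcome the second obstacle by cutting each bag into *slices* of bounded size ratio. As in [7], filler-jobs reserve room for a later repair of conflicts. The cuts are shifted independently for different bags, in the spirit of the shifting technique [2]. The new ingredient is a choice between two kinds of fillers. Each slice makes this choice on its own, and we show that this makes the fillers cheap on every machine. Afterwards, neighbouring slices have to be coordinated for only a constant number of bags at a time, which a dynamic program can do.

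**Theorem 1.** *Let $\Delta=2\min\{b,\ s_{\max}/s_{\min}\}$. There is a deterministic $(1+\epsilon)$-approximation for uniform machine scheduling with bag-constraints with running time*
$$|I|^{O(1)}\cdot n^{f(1/\epsilon)}\cdot(\log n)^{f(1/\epsilon)\log\Delta}$$
*for a computable function $f$.*

For fixed $\epsilon$ this is at most $n^{O(\log\log n)}|I|^{O(1)}$. It is polynomial if the number of bags or the speed ratio is $n^{O(1/\log\log n)}$. We do not obtain a PTAS for all instances. In polynomial time we obtain a constant ratio.

**Theorem 2.** *There is a polynomial-time $(8+\epsilon)$-approximation for uniform machine scheduling with bag-constraints.*

The first obstacle cannot be removed. In particular, neither the EPTAS of [7] extends to uniform machines, nor can the PTAS of [5] be made efficient.

**Theorem 3.** *Unless FPT = W[1], uniform machine scheduling with bag-constraints has no EPTAS, even for five bags. Under the Exponential Time Hypothesis (ETH) it has no scheme with running time $f(1/\epsilon)\cdot|I|^{o((1/\epsilon)^{1/5}/\log(1/\epsilon))}$.*

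Section 2 contains the preprocessing and the instance transformation, and Section 3 the dynamic program. Section 4 gives the constant ratio and Section 5 the lower bound. The proofs are in the appendix.

## 2 Preliminaries

We assume that every bag has at most $m$ jobs, since otherwise no schedule is feasible. Only the $n$ fastest machines are needed, so $m\le n$. Let $n\ge4$, let $\epsilon\le1/8$, and let $1/\epsilon$ be an integer. It suffices to reach the ratio $1+O(\epsilon)$. In Section 3 and its proofs, constants and $O$-notation may depend on $\epsilon$. Logarithms are binary.

The optimum lies between $p_{\max}/s_{\max}$ and $np_{\max}/s_{\min}$. We try polynomially many values $T$, one of which lies in $[OPT,(1+\epsilon)OPT]$. We round all sizes up to powers of $1+\epsilon$. The *capacity* $c_i$ of machine $i$ is $(1+\epsilon)Ts_i$, also rounded up to such a power. If $T\ge OPT$, there is a feasible schedule $\sigma$ in which every machine $i$ has load at most $c_i$. Whenever $\sigma$ exists, we will compute a feasible schedule with loads at most $(1+12\epsilon)c_i$.

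After scaling by a power of $1+\epsilon$, all sizes exceed $1$. A *class* is the set of all machines of one capacity.

Within a class it is enough to assign jobs to groups of machines. This follows from Kőnig's edge colouring theorem [16, Chapter 20], applied to consecutive runs of sorted jobs like those in [17].

**Lemma 1.** *Let a set of items be partitioned into parts of at most $N$ items each, and let $\nu(y)$ be the number of items larger than $y$. In polynomial time we can distribute the items to $N$ machines so that no machine gets two items of one part and every load is at most*
$$\int_0^\infty\lceil\nu(y)/N\rceil\,dy .$$
*In particular, every load is at most the average load plus the largest item size.*

### 2.1 Classification of jobs

Let $F$ be the number of multisets of powers of $1+\epsilon$ from $(\epsilon,1]$ with sum at most $1$. Set $\Gamma=21F/\epsilon^5$, and let $\ell$ be the smallest prime with $\ell\ge2\Gamma/\epsilon^2$.

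The numbers $\Gamma^{10r}$ with integers $r\ge1$ are called *candidates*. *Period* $h\ge1$ consists of the $\ell$ candidates with $(h-1)\ell<r\le h\ell$. Put $X_h=\Gamma^{10h\ell}$ for every integer $h$. We use the periods $1,\dots,H$, where $H$ is the smallest index such that $X_{H-1}$ is at least every size and every capacity. The number $H$ is polynomial in $|I|$.

Let $\mathcal H$ be a pairwise independent family of functions from the bags to the field $\mathbb F_\ell$, with $|\mathcal H|\le\ell^2b$. To obtain it, name the bags by distinct vectors over $\mathbb F_\ell$ of the least possible positive dimension and take all affine functions.

**Definition 1.** Choose one function from $\mathcal H$ for each period $h$, and identify the candidates of the period with $\mathbb F_\ell$. The candidate assigned to bag $B$ is its *cut* $x_{B,h}$. Put $x_{B,0}=1$. The *slice* $(B,h)$ consists of the jobs $j\in B$ with $x_{B,h-1}<p_j\le x_{B,h}$.

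Consecutive cuts of a bag differ by a factor of at least $\Gamma^{10}$.

### 2.2 Instance transformation

We now replace every bag by one sub-bag per period. Jobs and filler-jobs together are called *items*.

**Definition 2.** A *relaxed schedule* assigns all items to machines and gives each slice $(B,h)$ one of two modes. Write $x=x_{B,h}$.

- A *plain* slice has one filler of size $x$ for each job of $B$ larger than $x$.
- In a *split* slice, every job larger than $x/\Gamma$ must be placed on a machine of capacity at most $\Gamma^4x$. Such a job is *lifted* if this capacity exceeds $x$. The slice has one filler of size $x/\Gamma$ for each job of $B$ larger than $x$, and one for each of its lifted jobs.

The *sub-bag* $K_{B,h}$ consists of the fillers of $(B,h)$, the jobs of $(B,h)$ that are not lifted, and the lifted jobs of $(B,h-1)$. No machine may hold two items of one sub-bag, and no item may be larger than the capacity of its machine. The *height* of the schedule is the largest ratio of load to capacity, where fillers count towards the load.

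Period $H$ has no fillers and no lifted jobs. The jobs and fillers of the slices $(B,h)$ are the *items of period $h$*. Their sizes lie in $(X_{h-2},X_h]$.

A plain slice follows the idea of [7]: if one of its jobs meets a larger job of the bag, it takes the place of a filler. This is too expensive when a job just above $x$ sits on a machine of capacity just above $x$, because its filler almost doubles its size. A split slice uses much smaller fillers. These cannot protect its jobs above $x/\Gamma$. So wherever such a job could meet a larger one, it joins the next sub-bag.

**Lemma 2.** *A relaxed schedule of height $\lambda$ can be turned in polynomial time into a feasible schedule with loads at most $\lambda c_i$.*

The converse is the main structural result. We show that after some swaps in $\sigma$, one of the two modes suits each slice. The only expensive changes then concern jobs that lie close to a cut and place tiny items on their machines. Each job lies close to a cut with small probability.

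**Lemma 3.** *If $\sigma$ exists, then for some choice of the functions in Definition 1 there is a relaxed schedule of height at most $1+6\epsilon$.*

## 3 Dynamic program

As in [9], we sweep from slow to fast machines. For a period $h$, a class of capacity $c$ is

- *local* if $X_{h-2}<c\le\Gamma^4X_h$,
- *remote* if $\Gamma^4X_h<c\le2bX_h/\epsilon$,
- *free* if $c>\max\{\Gamma^4X_h,\ 2bX_h/\epsilon\}$.

The other classes are too small for the items of the period. A period has $O(1)$ local and $O(\log\Delta)$ remote classes. A placed item is called local, remote or free according to the status of its class in the item's period. We treat local items exactly, track only the volume of remote items, and ignore the volume of free items.

### 3.1 Patterns and blocks

The size of a local item in a class of capacity $c$ is a power of $1+\epsilon$ or of $\Gamma$ in the range $(c/\Gamma^{20\ell+4},c]$. A *pattern* is a multiset of such sizes with sum at most $(1+6\epsilon)c$. Its *room* is $(1+6\epsilon)c$ minus this sum. A pattern has at most $q=2\Gamma^{20\ell+4}$ entries, and the number of patterns of a class is bounded by a constant $P$.

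Suppose that every machine has a pattern. The machines of a class with the same pattern form a *pattern group*. We list the machines of each class group by group, in a fixed order of non-decreasing room.

Exact group sizes for all remote classes would take too many bits to store. Therefore we also divide each list into at most $P$ intervals, called *blocks*. All blocks except the last must have a size in $\mathcal N=\{\lceil(1+\epsilon)^r\rceil: r=0,1,\dots\}$.

The *targets* of a period are the pattern groups of its local classes, the blocks of its remote classes, and the set of all its free machines.

**Definition 3.** A *$\delta$-plan* chooses cuts, modes, patterns and blocks, and sends every item to a target of its period. It obeys the rules of Definition 2 on capacities, lifted jobs and fillers, which depend only on the target. In addition:

1. A target with $N$ machines receives at most $N$ items of each sub-bag.
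2. A pattern group with $N$ machines receives at most $Na$ items of a size that occurs $a$ times in its pattern.
3. A block with $N$ machines of capacity $c$, whose first machine has room $\rho$, receives a total size of at most $N(\rho+\delta c)$.

**Lemma 4.** *If a relaxed schedule of height at most $1+6\epsilon$ exists, then a $2\epsilon$-plan exists. From a $4\epsilon$-plan we can compute a relaxed schedule of height at most $1+12\epsilon$ in polynomial time.*

### 3.2 Computing a plan

Condition 1 still couples consecutive slices of a bag through the lifted jobs. We remove this coupling by dividing each pattern group between the two slices.

Let $\tau$ be a pattern group with $N$ machines that is local for period $h$. A *quota* assigns to every bag a number $d_{h,\tau}(B)\in\{0,\dots,N\}$, and equals $\lfloor N/2\rfloor$ for all but at most $2q$ bags. Put $d_{h,\tau}=0$ if $h=0$ or if $\tau$ is not local for $h$. Consider the following condition.

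> (Q) Slice $(B,h)$ sends to $\tau$ at most $d_{h,\tau}(B)$ lifted jobs and at most $N-d_{h-1,\tau}(B)$ other items.

**Lemma 5.** *Condition (Q) for all slices implies condition 1 for all pattern groups. Conversely, every plan satisfies (Q) for suitable quotas.*

There are only polynomially many quotas for each group. Once they are fixed, the slices of a period interact only through $O(1)$ exact counters and $O(\log\Delta)$ volumes. We round the volumes as in multi-objective optimization [15], so that each of them needs only $O(\log\log n)$ bits.

**Lemma 6.** *If a $2\epsilon$-plan exists, a $4\epsilon$-plan can be computed within the time stated in Theorem 1.*

If $\sigma$ exists, Lemmas 3 and 4 give a $2\epsilon$-plan. Lemmas 6, 4 and 2 then produce a feasible schedule with loads at most $(1+12\epsilon)c_i$. Returning the best schedule over all values $T$ proves Theorem 1.

## 4 A constant ratio in polynomial time

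If we accept a constant factor, we can cut all bags at all powers of two. A job has *level* $r$ if $2^{r-1}<p_j\le2^r$. We use all levels from the smallest to the largest one that occurs. Let $n_{B,r}$ be the number of jobs of $B$ of level at least $r$.

For a guess $T$, put $c_i=Ts_i$, without any rounding. We use a variable $y_{B,r,i}\in[0,1]$ whenever $c_i>2^{r-1}$, and the constraints
$$\sum_i y_{B,r,i}=n_{B,r}\quad\forall B,r,\qquad\qquad \sum_{B,r}2^r\,y_{B,r,i}\le4c_i\quad\forall i .$$

**Lemma 7.** *This linear program is feasible if $T\ge OPT$. From any solution we can compute a feasible schedule of makespan at most $8T$ in polynomial time.*

A search over $T$ proves Theorem 2.

## 5 Lower bound

In UNARY BIN PACKING we are given items of positive integer sizes and $k$ bins of capacity $C$, with all numbers in unary. We must decide whether the items fit. Jansen, Kratsch, Marx and Schlotter [12] proved that this problem is W[1]-hard with parameter $k$. They also showed that under ETH it has no algorithm with running time $f(k)|I|^{o(k/\log k)}$.

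We may assume that $k$ is at most the number of items and, after adding unit items, that the total size is $L=kC$. Our reduction lets the bags pass the $k$ bin loads from each speed level to the next.

### 5.1 A chain of equations

Break the items into $L$ units, listed item by item. *Stage* $t\in\{1,\dots,L\}$ has two integer variables for each bin $g$. The variable $z_{t,g}\in\{0,1\}$ says whether unit $t$ goes to bin $g$. The variable $y_{t,g}\in\{0,\dots,C\}$ counts the earlier units in bin $g$. For a variable $v$ with upper bound $u_v$, write $\bar v=u_v-v$. Both $v$ and $\bar v$ are called *literals*.

*Boundary* $t\in\{0,\dots,L\}$ lies between stages $t$ and $t+1$ and has two *channels* of equations.

- Channel $0$ contains, for every $g$, the equation $y_{1,g}=0$ if $t=0$, the equation $y_{t,g}+z_{t,g}+\bar y_{t+1,g}=C$ if $0<t<L$, and the equation $y_{L,g}+z_{L,g}=C$ if $t=L$.
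- Channel $1$ contains $\sum_g z_{t+1,g}=1$ if unit $t+1$ is the first of its item. It contains $z_{t,g}+\bar z_{t+1,g}=1$ for every $g$ if units $t$ and $t+1$ belong to the same item. For $t=L$ it is empty.

Channel $1$ sends all units of an item to one bin, and channel $0$ says that every bin receives $C$ units. So the system is solvable exactly if the items fit. Each channel of a boundary has at most $k$ equations, which we number from $1$, and contains each variable at most once.

### 5.2 Machines and jobs

We write speeds and sizes in base $Q=6k+4$, as in the classical reductions to numerical matching [6]. Channel $\kappa$ of boundary $t$ owns the digit position $3t+\kappa$. Stage $t$ owns the position $3t-1$.

Let $v$ be a variable of stage $t$. For each *side* $i\in\{0,1\}$ we create $u_v$ machines and $u_v$ jobs, called *adapters*. Their speeds and sizes have nonzero digits only at the five positions $3t-3,\dots,3t+1$. At position $3t-1$ they all have the same digit from $\{1,\dots,2k\}$, which identifies $v$ within its stage. The other four positions belong to the channels of boundaries $t-1$ and $t$ and are filled as follows.

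| The channel contains | Machine of side $i$ | Adapter of side $i'$ | Difference |
|---|---|---|---|
| $v$ in equation $r$ | $3r+i$ | $1-i'$ | $3r-1+i+i'$ |
| $\bar v$ in equation $r$ | $3r+i$ | $i'$ | $3r+i-i'$ |
| neither | $1$ | $0$ | $1$ |

For channel $\kappa$ of boundary $t$ we create a *pool* of jobs. A job with *label* $a$ in this pool has size $a\,Q^{3t+\kappa}$.

- Let equation $r$ have right-hand side $w$, and let $U$ be the sum of the upper bounds of its variables. It contributes $w$ jobs with label $3r-1$, $w$ jobs with label $3r+1$, and $2(U-w)$ jobs with label $3r$.
- Every variable $v$ of stage $t$ or $t+1$ that does not occur in the channel contributes $2u_v$ jobs with label $1$.

Thus the pool has exactly one job for each machine of stages $t$ and $t+1$.

All adapters form one bag. For each channel $\kappa$, the pools of the even boundaries form one bag and those of the odd boundaries form another. This gives five bags with exactly $m$ jobs each. We have $m=2Lk(C+1)$ and all numbers have $O(L\log Q)$ bits, so the construction takes polynomial time.

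**Lemma 8.** *If the equations are solvable, there is a feasible schedule of makespan $1$. If there is a feasible schedule of makespan at most $1+Q^{-5}$, the equations are solvable.*

So an approximation scheme run with $1/\epsilon=(6k+4)^5$ decides the bin packing instance. Both parts of Theorem 3 now follow from [12].

## 6 Conclusion

We have shown that uniform machine scheduling with bag-constraints can be approximated arbitrarily well in time $n^{O(\log\log n)}|I|^{O(1)}$. In particular, it is not APX-hard unless every problem in NP can be solved in time $|I|^{O(\log\log|I|)}$. In contrast to identical machines, it has no EPTAS unless FPT = W[1]. For any number of bags between five and $n^{O(1/\log\log n)}$ the classification is complete: there is a PTAS, but no EPTAS.

It remains open whether there is a PTAS for all instances. Our instance transformation takes polynomial time. The only superpolynomial factor comes from storing $O(\log\log n)$ bits for each of $O(\log n)$ remote blocks. It would also be interesting to know whether two bags allow an EPTAS, and whether slices can be used for other objective functions.

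## A Proofs of Section 2

**Proof of Lemma 1.** Sort the items by non-increasing size and cut the list into runs of $N$ items, where the last run may be shorter. Form a bipartite multigraph in which each item is an edge between its part and its run. All degrees are at most $N$. By Kőnig's theorem, the edges can be partitioned into $N$ matchings in polynomial time. Give each matching to one machine.

A machine gets at most one item from each part and each run. So it gets at most $\lceil\nu(y)/N\rceil$ items larger than $y$, and integrating over $y$ bounds its load. For the last statement, use $\lceil\nu(y)/N\rceil\le\nu(y)/N+1$ for $y$ below the largest size. ∎

**Proof of Lemma 2.** Fix a bag $B$ and write $x_h=x_{B,h}$. Let $J_h$ be the set of jobs in the sub-bags $K_{B,h'}$ with $h'>h$. These are the jobs of $B$ larger than $x_h$ and the lifted jobs of $(B,h)$. So $K_{B,h}$ has exactly $|J_h|$ fillers.

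We process $h=H,\dots,1$ and move only jobs of $K_{B,h}$ in step $h$. Before step $h$ we maintain the following invariant: the jobs of $J_h$ are on distinct machines, all of capacity greater than $x_h$. Call this set of machines $U$. For $h=H$ it is empty.

Consider a job of $K_{B,h}$ on a machine of $U$. It is not a lifted job of $(B,h-1)$, since those are on machines of capacity at most $\Gamma^4x_{h-1}<x_h$. If the slice $(B,h)$ is plain, the job has size at most $x_h$. If the slice is split, the job is not lifted although its machine has capacity above $x_h$, so its size is at most $x_h/\Gamma$. In both cases it is no larger than a filler of $K_{B,h}$.

The items of $K_{B,h}$ are on distinct machines, and $|U|$ of them are fillers. Hence the number of its jobs on $U$ is at most the number of its fillers outside $U$. Move these jobs to the machines of distinct such fillers, and delete all fillers of $K_{B,h}$. No load increases, and every job still fits the capacity of its machine.

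Now the jobs of $J_{h-1}$ are on distinct machines. Each of these machines has capacity above $x_{h-1}$, because its job is larger than $x_{h-1}$ or is an unmoved lifted job of $(B,h-1)$. This restores the invariant. At the end we have $J_0=B$, so the bag has no conflict. ∎

**Proof of Lemma 3.** Put two machines into the same *group* if they have the same capacity $c$ and, in $\sigma$, the same multiset of sizes above $\epsilon c$. Every class has at most $F$ groups. For a candidate $x$, call a job *$x$-critical* if $x/\Gamma<p_j\le x/\epsilon$. A job is critical for at most one candidate. Define
$$e(x,c)=\begin{cases}0&\text{if }c\le x,\\ x/\Gamma&\text{if }x<c\le\Gamma^4x,\\ 2x/\epsilon&\text{if }c>\Gamma^4x.\end{cases}$$

*Step 1: choosing the cuts.* Fix a period $h$ and draw its function uniformly from $\mathcal H$. Consider a candidate $x$ of the period and a group $G$ of $N$ machines with capacity $c>x$. Let $n_B$ be the number of $x$-critical jobs of bag $B$ on $G$ in $\sigma$. Let $L(G,x)$ be the total size of all $x$-critical jobs on $G$. Then $n_B\le N$, $L(G,x)\le Nc$ and $\sum_Bn_B\le\Gamma L(G,x)/x$. Write $e=e(x,c)$ and put
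$$Z(G,x)=e\sum_{B:\ x_{B,h}=x}n_B .$$
Each event $x_{B,h}=x$ has probability $1/\ell$, and these events are pairwise independent. Since $e\le2x/\epsilon$ and $\ell\ge2\Gamma/\epsilon^2$, we get
$$\mathbb E\,Z(G,x)\le\epsilon L(G,x),\qquad \operatorname{Var}Z(G,x)\le\frac{e^2}{\ell}\sum_Bn_B^2\le\frac{e^2\,\Gamma N^2c}{x\ell}.$$
By Chebyshev's inequality, the bound
$$Z(G,x)\le\epsilon L(G,x)+\epsilon\,(x/c)^{1/4}Nc\tag{1}$$
fails with probability at most
$$\Big(\frac ex\Big)^2\,\frac{\Gamma}{\epsilon^2\ell}\,\Big(\frac xc\Big)^{1/2}.$$

Capacities are powers of $1+\epsilon$, and $(1+\epsilon)^{-1/2}\le1-\epsilon/4$. Hence $\sum_{c>y}(y/c)^{1/2}\le4/\epsilon$ for every $y>0$. We sum the failure probabilities over all groups. Those with $c\le\Gamma^4x$ contribute at most $4F/(\epsilon^3\Gamma\ell)$, and the others at most $16F/(\epsilon^5\Gamma\ell)$. Over the $\ell$ candidates of the period, the total is at most $20F/(\epsilon^5\Gamma)<1$.

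So for every period we can fix a function for which (1) holds for all its candidates and all groups. The candidates grow geometrically, so $\sum_{x<c}(x/c)^{1/4}\le2$. Every group therefore satisfies
$$\sum_{x<c}Z(G,x)\le3\epsilon Nc .\tag{2}$$

*Step 2: choosing the modes.* Consider a slice $(B,h)$ with cut $x$. As long as $B$ has both

- a job of size in $(x,x/\epsilon]$ on a machine of capacity at most $\Gamma^4x$, and
- a job of size in $(x/\Gamma,x]$ on a machine of capacity above $\Gamma^4x$,

swap these two jobs. Both fit their new capacities. No job is swapped twice, and different cuts involve different jobs.

If no job of the first kind remains, make the slice plain. Otherwise no job of the second kind remains, and we make it split. Place every filler on the machine of the job for which it was created. It is no larger than that job. A job and its fillers belong to different sub-bags, and every machine has at most one job of $B$. So we have a relaxed schedule.

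*Step 3: the added load.* Let $j$ be a job that $\sigma$ places on a machine of capacity $c$. Let $j^*$ be the job of the same bag $B$ that is now on this machine. We declare some items on the machine to be *extra*.

First consider a filler of $j^*$ for a cut $x$ for which $j^*$ is not critical. Then $p_{j^*}>x/\epsilon$, and we claim that $x<\epsilon p_j$. This is clear if $j^*=j$. Otherwise $j$ and $j^*$ are both critical for a cut $x'>x$, and $x\le x'/\Gamma^{10}<\epsilon p_j$. We declare all these fillers extra. By a geometric sum, their total size is at most $2\epsilon p_j$.

Now suppose that $j$, and hence $j^*$, is critical for a cut $x$ of $B$.

- If $c>\Gamma^4x$, we declare $j^*$ and its filler for $x$, if it has one, extra. Their total size is at most $x/\epsilon+x\le e(x,c)$.
- If $c\le\Gamma^4x$, then $p_{j^*}\le p_j$. Suppose that $j^*$ has a filler for $x$. Then $j^*$ is lifted, or it is a remaining job of the first kind in Step 2. In both cases the slice is split and $c>x$. So the filler has size $x/\Gamma=e(x,c)$, and we declare it extra.

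Every extra item has size at most $\epsilon c$. By (2), the extra items on a group with $N$ machines have total size at most $5\epsilon Nc$. Each of the other items replaces its own job of $\sigma$ and is no larger than that job.

*Step 4: rebalancing.* Apply Lemma 1 to the items on each group, with the sub-bags as parts. Items stay in their class, so the result is again a relaxed schedule.

Let $\nu_\sigma(y)$ be the number of jobs larger than $y$ on the group in $\sigma$. For $y\ge\epsilon c$ we have $\nu(y)\le\nu_\sigma(y)$, and $\nu_\sigma(y)$ is a multiple of $N$. So the rounding in Lemma 1 matters only for $y<\epsilon c$, and every load is at most
$$\frac1N\int_0^\infty\nu_\sigma(y)\,dy+5\epsilon c+\epsilon c\le(1+6\epsilon)c .\qquad∎$$

## B Proofs of Section 3

**Proof of Lemma 4.** Take a relaxed schedule of height at most $1+6\epsilon$. Give every machine the pattern formed by its local items. Its remote items then fit into its room.

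We form the blocks of a class from left to right. Let $r$ be the number of remaining machines in the pattern group of the first remaining machine, and let $\rho$ be their room. Let $r'$ be the smallest number in $\mathcal N$ with $r'\ge r$. Then $r'\le(1+\epsilon)r$. This is clear for $r=1$. For $r>1$, write $r'=\lceil(1+\epsilon)^a\rceil$ with $a$ minimal. Then $(1+\epsilon)^{a-1}\le r-1$, and so $r'<(1+\epsilon)(r-1)+1$.

The next block consists of the next $r'$ machines, or of all remaining machines if there are fewer. Each block finishes a pattern group, so there are at most $P$ blocks. A block with $N\ge r$ machines holds remote items of total size at most
$$r\rho+\epsilon r(1+6\epsilon)c\le N(\rho+2\epsilon c).$$
Sending every item to the target that contains its machine gives a $2\epsilon$-plan.

Now take a $4\epsilon$-plan. Apply Lemma 1 to each pattern group and each block, with the sub-bags as parts. Place the free items of each sub-bag on distinct free machines. A machine of capacity $c$ and room $\rho$ then receives the following loads.

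- Its local load is at most $(1+6\epsilon)c-\rho$, by condition 2 and Lemma 1.
- Its remote load is at most $\rho+5\epsilon c$. Indeed, remote items have size below $c/\Gamma^4\le\epsilon c$, and the first machine of its block has room at most $\rho$.
- Its free load is at most $\epsilon c$. Indeed, it gets at most $b$ items of size at most $X_h$ from each period $h$ with $X_h<\epsilon c/(2b)$, and the $X_h$ grow geometrically.

The total is at most $(1+12\epsilon)c$.

It remains to see that the three placements do not collide. A class that holds a lifted job of $(B,h-1)$ satisfies $x_{B,h-1}<c\le\Gamma^4X_{h-1}$, so it is local for both $h-1$ and $h$. Hence the items of one sub-bag in one class are all local, all remote or all free. So no machine gets two of them. ∎

**Proof of Lemma 5.** Under (Q), the sub-bag $K_{B,h}$ sends at most $d_{h-1,\tau}(B)+N-d_{h-1,\tau}(B)=N$ items to $\tau$.

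Conversely, fix a plan, a period $h$ and a pattern group $\tau$ that is local for $h$. Let $a$ be the number of lifted jobs that $(B,h)$ sends to $\tau$. Let $a'$ be the number of items of $(B,h+1)$ that are sent to $\tau$ and are not lifted. Both kinds belong to $K_{B,h+1}$, so $a+a'\le N$.

If $a\le\lfloor N/2\rfloor$ and $a'\le\lceil N/2\rceil$, put $d_{h,\tau}(B)=\lfloor N/2\rfloor$. Otherwise put $d_{h,\tau}(B)=a$. In the second case $a+a'>N/2$. By condition 2 the group receives at most $qN$ items, so this case occurs for at most $2q$ bags. Where $d_{h-1,\tau}=0$ by convention, the bound on the other items is just condition 1. ∎

**Proof of Lemma 6.** We process the periods in increasing order and compute all reachable states. Let $\eta=\Theta(1/\log n)$ be a precision that is fixed below. To *round* a volume means to round it up to a power of $1+\eta$, where $0$ stays $0$.

*States.* A state after period $h$ stores:

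- the function from $\mathcal H$ chosen for $h$;
- for each local class, the sizes of its pattern groups, their quotas $d_{h,\tau}$, and *counters* for the number of items of each size sent to each group so far;
- for each remote class, its block sizes and a rounded *estimate* of the total size sent to each block so far.

The first two entries take $n^{O(1)}$ values. The block sizes of a class take $(\log n)^{O(1)}$ values. A remote item in a class of capacity $c$ has size at least $\epsilon c/(2b\,\Gamma^{20\ell})$, and we discard everything with an estimate above $3mc$. So each estimate takes $O(\log^2n)$ values. There are $O(\log\Delta)$ remote blocks, which gives $n^{O(1)}(\log n)^{O(\log\Delta)}$ states per period.

*Entering a period.* Given a state after period $h-1$, or the empty state if $h=1$, we enumerate:

- the function and the quotas for period $h$;
- the block sizes of the classes that become remote;
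- the pattern group sizes of the classes that become local.

A class that becomes local receives no further remote items, and its rooms are now known. We check condition 3 for its blocks, with $\delta=4\epsilon$ and the estimates in place of the true volumes. A class that was never remote forms a single empty block.

Classes that are too small for period $h$ are dropped. A remote class is always local before it is dropped, and period $H$ has no remote class. So condition 3 is eventually checked for every block. The two functions of periods $h-1$ and $h$ determine all slices $(B,h)$.

*Assigning the items of a period.* We describe the possible assignments by paths in an acyclic graph. A path handles the slices one after another. For each slice, a first arc chooses the mode and the number of lifted jobs, which determines the fillers. Then one arc per target chooses how many jobs and fillers of each size are sent there.

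A node stores the current slice and target, the mode, the numbers of unassigned jobs and fillers of each size, the number of jobs still to be lifted, and the counters. A slice has only $O(1)$ different sizes, so there are $n^{O(1)}$ nodes and arcs.

We include only arcs that respect the rules on capacities and lifted jobs, condition (Q), condition 2, and condition 1 for the blocks and the free target. The last condition involves only the current slice, since lifted jobs are local. A slice may be left only when all its items are assigned and the announced number of jobs has been lifted. The *cost* of an arc is the vector of total sizes that it sends to the remote blocks. Every path has $O(n\log n)$ arcs.

For all nodes $u,v$ we compute sets $S_r(u,v)$ of rounded vectors by repeated squaring. The set $S_0(u,v)$ contains the rounded costs of the arcs from $u$ to $v$, and the zero vector if $u=v$. The set $S_{r+1}(u,v)$ contains the rounded sums of a vector in $S_r(u,w)$ and a vector in $S_r(w,v)$, for all nodes $w$. By induction on $r$:

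- Every vector in $S_r(u,v)$ bounds the cost of some $u$–$v$ path from above. We store one such path with it.
- For every $u$–$v$ path with at most $2^r$ arcs, $S_r(u,v)$ contains a vector that is at most $(1+\eta)^{r+1}$ times its cost, provided that this product does not exceed the discarding threshold.

After $O(\log n)$ squarings all paths are covered. Take any vector that leads from the node with the old counters to a node in which all slices are finished. Add it to the old estimates and round again. This gives a state after period $h$.

*Correctness.* Estimates never fall below the true volumes. So by Lemma 5, every state reached after period $H$ yields a $4\epsilon$-plan, which we recover from the stored choices.

Conversely, fix a $2\epsilon$-plan with quotas from Lemma 5 and follow its choices. A class is remote for $O(\log n)$ periods. So the estimates exceed the volumes of this plan by a factor of at most $(1+\eta)^R$, where $R=O(\log n)$ bounds the number of squarings plus the number of these periods plus one. With $\eta=\epsilon/(2R)$ this factor is at most $1+\epsilon$. Since $\rho\le(1+6\epsilon)c$ and $\epsilon\le1/8$, we have
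$$(1+\epsilon)(\rho+2\epsilon c)\le\rho+4\epsilon c\le3c .$$
Hence none of these estimates is discarded, all checks succeed, and a state after period $H$ is reached.

Each period takes $n^{O(1)}(\log n)^{O(\log\Delta)}$ operations on numbers of polynomial length, and $H$ is polynomial in $|I|$. This gives the claimed running time. ∎

## C Proofs of Sections 4 and 5

**Proof of Lemma 7.** Take a feasible schedule of makespan at most $T$. Set $y_{B,r,i}=1$ if machine $i$ holds a job of $B$ of level at least $r$, and $y_{B,r,i}=0$ otherwise. A job $j$ of level $r_j$ contributes less than $2^{r_j+1}<4p_j$ to the constraint of its machine. So the linear program is feasible.

Now take any solution. For each level $r$, the values $y_{B,r,i}$ form a fractional flow from bags to machines with unit edge capacities. By flow integrality, we can round them to $0$ or $1$ so that bag $B$ keeps the sum $n_{B,r}$ and the sum of each machine grows by at most $1$. Call a variable of value $1$ a *slot* of size $2^r$. The slots of machine $i$ have total size at most
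$$4c_i+\sum_{r:\ 2^{r-1}<c_i}2^r\le8c_i .$$

Place the jobs of each bag $B$ by decreasing level. At level $r$ the bag has slots on $n_{B,r}$ distinct machines. At most $n_{B,r+1}$ of these machines already hold a job of $B$. The other slots take the $n_{B,r}-n_{B,r+1}$ jobs of level $r$. The schedule is feasible, and every job is no larger than its slot. ∎

**Proof of Lemma 8.** Consider a bijection between the machines and the adapters of one variable $v$. The number of pairs with sides $(0,0)$ equals the number of pairs with sides $(1,1)$. Call this number the *value* of $v$. Every value in $\{0,\dots,u_v\}$ can be realized. In each of its four channels, a pair *demands* the label given in the last column of the table.

Suppose that a literal of $v$ occurs in equation $r$ and has value $\lambda$. By the table, the pairs of $v$ demand $\lambda$ labels $3r-1$, $\lambda$ labels $3r+1$, and $2(u_v-\lambda)$ labels $3r$. Different equations of a channel use different labels, and none of them uses label $1$. This has two consequences.

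- The demanded labels equal the labels of the pools, as multisets, if and only if the values satisfy all equations.
- For any values, the demanded labels of a pool have the same sum as its labels. So the total size of all jobs equals the total speed of all machines.

If the equations are solvable, choose bijections that realize a solution. Give every machine its adapter and four pool jobs with the demanded labels. It then holds one job of each bag, and its load equals its speed.

Conversely, take a feasible schedule of makespan at most $1+Q^{-5}$. Every bag has $m$ jobs, so every machine holds exactly one job of each bag. All digits of a speed are at most $3k+1=Q/2-1$. Hence a machine of stage $t$ has speed $s<Q^{3t+2}/2$, and its load is less than both $s+Q^{3t-3}$ and $Q^{3t+2}$. In particular, it holds no adapter of a later stage and no job from a pool of a boundary after $t$.

The stages $1,\dots,t$ have as many adapters as machines, so these machines hold exactly these adapters. As this is true for all $t$, every adapter is in its own stage.

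Next consider the bag of a pool of boundary $t$. Its pools of boundaries after $t$ do not fit on the stages $1,\dots,t+1$. Its pools up to boundary $t$ have as many jobs as these stages have machines. So these machines hold exactly these pools. By induction on $t$, every pool of boundary $t$ lies on stages $t$ and $t+1$.

It follows that the load of a machine of stage $t$ is a multiple of $Q^{3t-3}$, and so is its speed $s$. Since the load is less than $s+Q^{3t-3}$, it is at most $s$. Total size and total speed are equal, so every load equals its speed.

In every digit position, the five jobs of a machine sum to at most $3k+2<Q$. So there are no carries, and the equality holds digit by digit. Position $3t-1$ shows that the adapter belongs to the same variable as the machine. The other four positions show that the pool jobs have exactly the demanded labels. Thus the demanded labels equal the labels of the pools, and the values of the variables solve the equations. ∎
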